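\documentclass[11pt]{article}
\usepackage[total={7in, 8in}]{geometry}
\usepackage{amsmath, amsthm, amssymb, cite, enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\renewcommand\Re{\operatorname{Re}}
\newcommand\Exp{\operatorname{Exp}}
\newcommand\tr{\operatorname{tr}}

\title{A short proof of the local limit theorem for\\ convolution powers of complex functions on $\mathbb{Z}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
E. Randles and L. Saloff-Coste proved a local limit theorem for the convolution powers of a complex function on $\mathbb{Z}^d$ whose Fourier transform has largest modulus only at points of positive homogeneous type. We obtain their theorem by integrating one elementary inequality. The proof uses no structure theory of homogeneous polynomials and no moment condition. We also give short proofs of the three results that accompany it: the two-sided sup-norm estimate, the generalized Gaussian bound and stability. The lower sup-norm estimate is derived from Parseval's identity. Unlike the original argument, this does not require the attractor to be non-zero at the origin, and we show by example that it can vanish there.
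\end{abstract}

\section{Introduction}\label{sec:Intro}

Let $\phi:\mathbb{Z}^d\to\mathbb{C}$ be absolutely summable. Its convolution powers are given by $\phi^{(1)}=\phi$ and
\begin{equation*}
\phi^{(n+1)}(x)=\sum_{y\in\mathbb{Z}^d}\phi^{(n)}(x-y)\phi(y)
\end{equation*}
for $n\in\mathbb{N}_+=\{1,2,\dots\}$. In \cite{RSC17}, E. Randles and L. Saloff-Coste study four aspects of this sequence:
\begin{enumerate}[(i)]
\item the approximation of $\phi^{(n)}$ by scaled smooth functions, called attractors;
\item the rate at which $\|\phi^{(n)}\|_\infty$ decays;
\item bounds for $|\phi^{(n)}(x)|$ valid for all $n$ and $x$;
\item stability, meaning the boundedness of $\|\phi^{(n)}\|_1$.
\end{enumerate}
For a random walk, these topics are covered by the classical local limit theorem, Gaussian estimates and conservation of mass. For complex $\phi$ they arise in data smoothing and in the analysis of difference schemes; see \cite{Thomee,DSC14,RSC15} for the theory on $\mathbb{Z}$ and its history. Our purpose is to simplify the proof of the main local limit theorem of \cite{RSC17}, which concerns (i). The same preparation also yields the theorems of that article on (ii)--(iv), so we prove all four. Results of \cite{RSC17} are quoted by their numbers in the arXiv version.\\

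\noindent The hypotheses are placed on the Fourier transform $\hat\phi(\xi)=\sum_x\phi(x)e^{ix\cdot\xi}$, a continuous function on $\mathbb{T}^d=\mathbb{R}^d/2\pi\mathbb{Z}^d$. It determines the convolution powers through
\begin{equation}\label{eq:Inversion}
\phi^{(n)}(x)=\frac{1}{(2\pi)^d}\int_{\mathbb{T}^d}\hat\phi(\xi)^ne^{-ix\cdot\xi}\,d\xi.
\end{equation}
For a real $d\times d$ matrix $E$ and $t>0$, write $t^E=\exp((\log t)E)$.

\begin{definition}\label{def:PosHom}
For a polynomial $P:\mathbb{R}^d\to\mathbb{C}$, let $\Exp(P)$ be the set of real matrices $E$ such that $P(t^E\xi)=tP(\xi)$ for all $t>0$ and $\xi\in\mathbb{R}^d$. We call $P$ positive homogeneous if $\Exp(P)$ is non-empty and $R=\Re P$ is strictly positive away from the origin.
\end{definition}

\noindent For such a $P$, the number $\mu_P=\tr E$ is the same for all $E\in\Exp(P)$, and the attractor
\begin{equation*}
H_P^t(x)=\frac{1}{(2\pi)^d}\int_{\mathbb{R}^d}e^{-tP(\xi)}e^{-ix\cdot\xi}\,d\xi\qquad(t>0,\ x\in\mathbb{R}^d)
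\end{equation*}
is an absolutely convergent integral. Both facts are proved in Lemma \ref{lem:Poly}.

\begin{definition}\label{def:Type}
Let $\phi\in\ell^1(\mathbb{Z}^d)$ have $\sup|\hat\phi|=1$, and put $\Omega(\phi)=\{\xi\in\mathbb{T}^d:|\hat\phi(\xi)|=1\}$. A point $\xi_0\in\Omega(\phi)$ is of positive homogeneous type if, for $\xi$ near $0$,
\begin{equation}\label{eq:Type}
\log\left(\frac{\hat\phi(\xi_0+\xi)}{\hat\phi(\xi_0)}\right)=i\alpha\cdot\xi-P(\xi)+\Upsilon(\xi),
\end{equation}
where $\log$ is the principal branch, the drift $\alpha$ lies in $\mathbb{R}^d$, $P$ is a positive homogeneous polynomial, and $\Upsilon(\xi)=o(\Re P(\xi))$ as $\xi\to0$. We call $\phi$ admissible if every point of $\Omega(\phi)$ is of this type.
\end{definition}

\noindent These are the hypotheses of \cite{RSC17} with two requirements left out: that $\Exp(P)$ contain a matrix with real spectrum, which is known to be automatic \cite{ARV}, and that $\phi$ have moments of all orders. Neither is used below.

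For admissible $\phi$ the set $\Omega(\phi)$ is finite (see Section \ref{sec:HatPhi}). We list its points as $\xi_1,\dots,\xi_Q$, denote the corresponding data by $\alpha_q$, $P_q$ and $\Upsilon_q$, and set
\begin{equation*}
R_q=\Re P_q,\qquad \mu_q=\mu_{P_q},\qquad \mu_\phi=\min_q\mu_q.
\end{equation*}
The main theorem reads as follows.

\begin{theorem}[Theorem 1.5 of \cite{RSC17}]\label{thm:LLT}
Let $\phi\in\ell^1(\mathbb{Z}^d)$ be admissible. Then, as $n\to\infty$,
\begin{equation*}
\phi^{(n)}(x)=\sum_{q:\,\mu_q=\mu_\phi}e^{-ix\cdot\xi_q}\hat\phi(\xi_q)^nH_{P_q}^n(x-n\alpha_q)+o(n^{-\mu_\phi})
\end{equation*}
uniformly for $x\in\mathbb{Z}^d$.
\end{theorem}

\noindent The proof in \cite{RSC17} begins with a structure theory. The Jordan--Chevalley decomposition puts $P$ in semi-elliptic form, the symmetry group of $P$ is shown to be compact, and $e^{-P}$ is shown to be a Schwartz function. The integral \eqref{eq:Inversion} is then rescaled near each $\xi_q$, the error is split into three parts by a large compact set, and bounded convergence is applied. Later work extends the result to dispersive points \cite{R23} and, for holomorphic $\hat\phi$, refines it to an expansion with Gaussian remainder \cite{Coeuret,CF,ARV}. The $d$-dimensional treatments continue to rely on the symmetry group \cite{BR22,R23} or the semi-elliptic form \cite{ARV}. We do not reprove these extensions of Theorem \ref{thm:LLT}.

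Our proof starts instead from the observation that, where $|\Upsilon|\leq\epsilon R$,
\begin{equation}\label{eq:Idea}
\big|e^{-nP+n\Upsilon}-e^{-nP}\big|\leq e^{-(1-\epsilon)nR}-e^{-nR}.
\end{equation}
Comparisons of this kind are standard for characteristic functions in probability \cite{Petrov}. This one has two useful features. For large $n$, its right side also dominates the tail of $e^{-nP}$, so a single majorant serves on all of $\mathbb{R}^d$. Moreover, the integral of that majorant is known exactly: it is a constant times $((1-\epsilon)^{-\mu_P}-1)n^{-\mu_P}$. All that has to be known about $P$ fits into one short lemma.\\

\noindent The next theorem concerns (ii).

\begin{theorem}[Theorem 1.4 of \cite{RSC17}]\label{thm:Sup}
Let $\phi\in\ell^1(\mathbb{Z}^d)$ be admissible. There are constants $c,C>0$ such that
\begin{equation*}
cn^{-\mu_\phi}\leq\|\phi^{(n)}\|_\infty\leq Cn^{-\mu_\phi}
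\end{equation*}
for all $n\in\mathbb{N}_+$.
\end{theorem}

\noindent In \cite{RSC17} the lower bound is deduced from the local limit theorem. Dedekind's theorem on characters is used to rule out cancellation among the attractors, and the constant obtained is a multiple of $|H^1_{P_q}(0)|$. That number can be zero, as Section \ref{sec:Example} shows. We test $\phi^{(n)}$ against a kernel of Fej\'er type that sees only one point of $\Omega(\phi)$, in the spirit of Esseen's estimates for concentration functions \cite{Esseen}. No attractor enters the argument.\\

\noindent For (iii) and (iv), let $R^{\#}(w)=\sup_{\xi\in\mathbb{R}^d}\{w\cdot\xi-R(\xi)\}$ denote the Legendre--Fenchel transform of $R$.

\begin{theorem}[\cite{RSC17,ARV}]\label{thm:Gauss}
Let $\phi$ be admissible and finitely supported. There are constants $C,M>0$ such that
\begin{equation*}
|\phi^{(n)}(x)|\leq\sum_{q=1}^Q\frac{C}{n^{\mu_q}}\exp\left(-nMR_q^{\#}\left(\frac{x-n\alpha_q}{n}\right)\right)
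\end{equation*}
for all $n\in\mathbb{N}_+$ and $x\in\mathbb{Z}^d$.
\end{theorem}

\begin{theorem}[Theorem 1.7 of \cite{RSC17}]\label{thm:Stability}
Let $\phi$ be admissible and finitely supported. Then $\sup_n\|\phi^{(n)}\|_1<\infty$.
\end{theorem}

\noindent When all the pairs $(\alpha_q,P_q)$ coincide, Theorem \ref{thm:Gauss} is Theorem 1.6 of \cite{RSC17}. The general statement is due to P. H. Alves, E. Randles and J. M. Valdovinos \cite{ARV}, who extend the one-dimensional method of J.-F. Coulombel and G. Faye \cite{CF}. We borrow from these works the idea of moving the contour separately near each $\xi_q$. Here the move is made by one application of the divergence theorem, with no change of coordinates.\\

\noindent As an illustration, consider the finitely supported signed function on $\mathbb{Z}^2$ with
\begin{equation*}
\hat\phi(\eta,\zeta)=1-\tfrac12\sin^2(\eta/2)-\tfrac12\sin^4(\zeta/2).
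\end{equation*}
It is admissible with $\Omega(\phi)=\{0\}$, $\alpha=0$ and $P(\eta,\zeta)=\eta^2/8+\zeta^4/32$, so $\mu_\phi=1/2+1/4$. The theorems show that $\phi^{(n)}=H_P^n+o(n^{-3/4})$, that $\|\phi^{(n)}\|_\infty$ has order $n^{-3/4}$, that
\begin{equation*}
|\phi^{(n)}(x,y)|\leq Cn^{-3/4}\exp\big(-M(x^2/n+|y|^{4/3}/n^{1/3})\big),
\end{equation*}
and that $\phi$ is stable.\\

\noindent Sections \ref{sec:Poly} and \ref{sec:HatPhi} contain one preparatory lemma each. Theorems \ref{thm:LLT} and \ref{thm:Sup} are proved in Section \ref{sec:LLT}, Theorem \ref{thm:Gauss} in Section \ref{sec:Gauss} and Theorem \ref{thm:Stability} in Section \ref{sec:Stability}. These proofs use no result from the works cited above. Section \ref{sec:Example}, on which nothing else depends, presents the vanishing attractor.\\

\noindent\textbf{Notation:} $B_r$ is the open ball of radius $r$ about $0$ in $\mathbb{R}^d$, $S$ is the unit sphere, $|U|$ is the Lebesgue measure of a set $U$, and $\|\cdot\|$ is the operator norm. The letters $c$ and $C$ stand for positive constants which may change from line to line but never depend on $n$ or $x$.

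\section{Positive homogeneous polynomials}\label{sec:Poly}

\begin{lemma}\label{lem:Poly}
Let $P$ be a positive homogeneous polynomial, $R=\Re P$ and $E\in\Exp(P)$.
\begin{enumerate}[(a)]
\item $\|t^E\|\to0$ as $t\to0$.
\item There is $C_0>0$ such that
\begin{equation*}
|P(\xi)|\leq C_0R(\xi)\qquad\mbox{and}\qquad R(s\xi)\leq C_0s^2R(\xi)
\end{equation*}
for all $\xi\in\mathbb{R}^d$ and $0\leq s\leq1$. In particular, $R(\xi)\geq c|\xi|^2$ for $|\xi|\geq1$.
\item The number $V=\int_{\mathbb{R}^d}e^{-R}$ is finite and, for all $t>0$,
\begin{equation}\label{eq:Volume}
\int_{\mathbb{R}^d}e^{-tR(\xi)}\,d\xi=Vt^{-\tr E}.
\end{equation}
In particular, $\mu_P=\tr E$ does not depend on the choice of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Homogeneity gives $P(0)=0$. Put $\kappa=\min_SR>0$ and take $\xi\in B_1$ with $R(\xi)<\kappa$. For $0<t\leq1$ we have $R(t^E\xi)=tR(\xi)<\kappa$, so the path $t^E\xi$ never meets $S$ and stays in $B_1$. Since $R$ tends to $0$ along it and vanishes only at the origin, $t^E\xi\to0$ as $t\to0$. Such points $\xi$ fill a neighborhood of $0$, and (a) follows by linearity.

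For $\xi\neq0$, (a) shows that $|t^E\xi|\to0$ as $t\to0$ and that $|t^E\xi|\geq|\xi|/\|t^{-E}\|\to\infty$ as $t\to\infty$. Hence $t^E\xi\in S$ for some $t$. Replacing $\xi$ by $t^E\xi$ multiplies both sides of each inequality in (b) by $t$, so it suffices to check them for $\xi\in S$. There $R\geq\kappa$ and $P$ is bounded, while $R(s\xi)\leq Cs^2$ because $R$ and $\nabla R$ vanish at the minimum point $0$. The last assertion of (b) is obtained by taking $s=1/|\xi|$.

By (b), $V<\infty$. The substitution $\eta=t^E\xi$ has Jacobian $t^{\tr E}$ and gives \eqref{eq:Volume}, whose left side does not involve $E$.
\end{proof}

\section{Localization of $\hat\phi$}\label{sec:HatPhi}

From now on $\phi$ is admissible. At any $\xi_0\in\Omega(\phi)$, \eqref{eq:Type} gives $|\hat\phi(\xi_0+\xi)|\leq e^{-R(\xi)/2}<1$ for small $\xi\neq0$. Thus the compact set $\Omega(\phi)$ is discrete, hence finite. Fix $\delta_0\in(0,\pi)$ such that the balls $\xi_q+B_{\delta_0}$ are disjoint in $\mathbb{T}^d$ and, for each $q$, \eqref{eq:Type} holds on $B_{\delta_0}$ with $|\Upsilon_q|\leq R_q/2$. We write
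\begin{equation*}
G_q=P_q-\Upsilon_q\qquad\mbox{and}\qquad V_q=\int_{\mathbb{R}^d}e^{-R_q}.
\end{equation*}
The following reduction is the usual first step in a local limit theorem.

\begin{lemma}\label{lem:Local}
Let $0<\delta\leq\delta_0$ and put
\begin{equation*}
I_q(n,x)=\frac{1}{(2\pi)^d}\int_{B_\delta}e^{-nG_q(\xi)}e^{-i(x-n\alpha_q)\cdot\xi}\,d\xi.
\end{equation*}
There is $\theta=\theta(\delta)\in(0,1)$ such that, for all $n\in\mathbb{N}_+$ and $x\in\mathbb{Z}^d$,
\begin{equation*}
\Big|\phi^{(n)}(x)-\sum_{q=1}^Qe^{-ix\cdot\xi_q}\hat\phi(\xi_q)^nI_q(n,x)\Big|\leq\theta^n.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{eq:Type}, the $q$th summand is the contribution of $\xi_q+B_\delta$ to \eqref{eq:Inversion}. The rest of the torus is a compact set on which $|\hat\phi|<1$.
\end{proof}

\section{The local limit theorem and $\ell^\infty$ estimates}\label{sec:LLT}

\begin{proof}[Proof of Theorem \ref{thm:LLT}]
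Given $0<\epsilon<1$, choose $\delta\leq\delta_0$ so that $|\Upsilon_q|\leq\epsilon R_q$ on $B_\delta$ for every $q$. For all large $n$,
\begin{equation}\label{eq:Key}
\big|\mathbf{1}_{B_\delta}e^{n\Upsilon_q}-1\big|\leq e^{\epsilon nR_q}-1\qquad\mbox{everywhere on }\mathbb{R}^d.
\end{equation}
Indeed, on $B_\delta$ this follows from $|e^z-1|\leq e^{|z|}-1$. Off $B_\delta$ the left side equals $1$, and $R_q$ is bounded below by a positive constant by Lemma \ref{lem:Poly}(b).

Multiply \eqref{eq:Key} by $|e^{-nP_q}|=e^{-nR_q}$ and integrate. By \eqref{eq:Volume}, for every $x$,
\begin{equation*}
\big|I_q(n,x)-H_{P_q}^n(x-n\alpha_q)\big|\leq\int_{\mathbb{R}^d}\big(e^{-(1-\epsilon)nR_q}-e^{-nR_q}\big)=V_q\big((1-\epsilon)^{-\mu_q}-1\big)n^{-\mu_q}.
\end{equation*}
Since $\mu_q\geq\mu_\phi$, Lemma \ref{lem:Local} now gives
\begin{equation*}
\limsup_{n\to\infty}\,n^{\mu_\phi}\sup_{x\in\mathbb{Z}^d}\Big|\phi^{(n)}(x)-\sum_{q=1}^Qe^{-ix\cdot\xi_q}\hat\phi(\xi_q)^nH_{P_q}^n(x-n\alpha_q)\Big|\leq\sum_{q=1}^QV_q\big((1-\epsilon)^{-\mu_q}-1\big).
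\end{equation*}
The left side does not depend on $\epsilon$, so it is zero. Finally, $|H_{P_q}^n|\leq V_qn^{-\mu_q}$ by \eqref{eq:Volume}, so the terms with $\mu_q>\mu_\phi$ may be dropped.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sup}]
Take $\delta=\delta_0$ in Lemma \ref{lem:Local}. Since $\Re G_q\geq R_q/2$ on $B_{\delta_0}$, \eqref{eq:Volume} gives $|I_q(n,x)|\leq V_q(n/2)^{-\mu_q}$. This proves the upper bound.

For the lower bound, fix $q$ with $\mu_q=\mu_\phi$ and $E\in\Exp(P_q)$. Let $U=n^{-E}B_r$, so that $|U|=|B_r|n^{-\mu_\phi}$. By Lemma \ref{lem:Poly}(a) and (b), we can choose $r>0$, independent of $n$, so small that $n^{-E}B_{2r}\subseteq B_{\delta_0}$ and
\begin{equation*}
n|G_q(n^{-E}\zeta)|\leq CnR_q(n^{-E}\zeta)=CR_q(\zeta)\leq1/3\qquad\mbox{for }\zeta\in B_{2r}.
\end{equation*}
Then $|e^{-nG_q(\xi-\eta)}-1|\leq e^{1/3}-1<1/2$ for all $\xi,\eta\in U$. Set
\begin{equation*}
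u(x)=\int_Ue^{i(x-n\alpha_q)\cdot\xi}\,d\xi.
\end{equation*}
As $U\subseteq(-\pi,\pi)^d$, Parseval's identity gives $\sum_{x\in\mathbb{Z}^d}|u(x)|^2=(2\pi)^d|U|$. Writing $|u(x)|^2$ as a double integral, summing over $x$ and using \eqref{eq:Type}, we obtain
\begin{equation*}
(2\pi)^d|U|\,\|\phi^{(n)}\|_\infty\geq\Big|\sum_{x\in\mathbb{Z}^d}\phi^{(n)}(x)e^{ix\cdot\xi_q}|u(x)|^2\Big|=\Big|\int_U\int_Ue^{-nG_q(\xi-\eta)}\,d\xi\,d\eta\Big|\geq\frac{|U|^2}{2}.
\end{equation*}
Hence $\|\phi^{(n)}\|_\infty\geq\frac12(2\pi)^{-d}|B_r|n^{-\mu_\phi}$ for every $n\in\mathbb{N}_+$.
\end{proof}

\section{Pointwise bounds}\label{sec:Gauss}

When $\phi$ is finitely supported, $\hat\phi$ is entire, and so each $G_q$ is holomorphic near $0\in\mathbb{C}^d$. We need a local form of Lemma 5.1 of \cite{RSC17}. Its proof below uses scaling limits of Taylor polynomials, a device that appears in Proposition 3.3 of the same article.

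\begin{lemma}\label{lem:Complex}
Let $P$ be a positive homogeneous polynomial with $R=\Re P$. Let $G$ be holomorphic near $0\in\mathbb{C}^d$, with $G(\xi)=P(\xi)+o(R(\xi))$ as $\xi\to0$ in $\mathbb{R}^d$. There is $K>0$ such that
\begin{equation}\label{eq:Complex}
\Re G(\xi-i\nu)\geq\tfrac12R(\xi)-KR(\nu)
\end{equation}
for all sufficiently small $\xi,\nu\in\mathbb{R}^d$.
\end{lemma}

\begin{proof}
Let $E\in\Exp(P)$. We first show that, uniformly on compact subsets of $\mathbb{C}^d$,
\begin{equation}\label{eq:Scaling}
t^{-1}G(t^Ez)\to P(z)\qquad\mbox{as }t\to0.
\end{equation}
For each real $z$, the convergence follows from the hypothesis and Lemma \ref{lem:Poly}(a). Choose $\tau\in(0,1)$ with $\|\tau^E\|\leq1/2$ and define $a>0$ by $\tau^a=1/2$. The group law gives $\|t^E\|\leq Ct^a$ for $t\leq1$. So if $T$ is the Taylor polynomial of $G$ of order $N\geq1/a$, then $t^{-1}(G-T)(t^Ez)=O(t^a)$ uniformly on compact sets. The polynomials $t^{-1}T(t^Ez)$ therefore converge to $P$ pointwise on $\mathbb{R}^d$. Their degrees are at most $N$, so their coefficients converge, and \eqref{eq:Scaling} follows.

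The set $\Sigma=\{\xi-i\nu:R(\xi)+R(\nu)=1\}$ is compact by Lemma \ref{lem:Poly}(b). Its relatively open subsets
\begin{equation*}
\big\{\xi-i\nu\in\Sigma:\Re P(\xi-i\nu)>\tfrac12R(\xi)-KR(\nu)\big\},\qquad K>0,
\end{equation*}
increase with $K$. Each contains the points with $\nu=0$, so together they cover $\Sigma$, and one of them equals $\Sigma$. For this $K$, \eqref{eq:Scaling} provides $t_0>0$ such that
\begin{equation*}
\Re G(t^Ez)\geq t\big(\tfrac12R(\xi)-KR(\nu)\big)=\tfrac12R(t^E\xi)-KR(t^E\nu)
\end{equation*}
for $z=\xi-i\nu\in\Sigma$ and $0<t\leq t_0$. This is \eqref{eq:Complex} at every point with $0<R(\xi)+R(\nu)\leq t_0$. At the origin both sides vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Gauss}]
Choose $\delta\leq\delta_0$ so that each $G_q$ is holomorphic and satisfies \eqref{eq:Complex}, with $R=R_q$, on a neighborhood of $\{\xi-i\nu:|\xi|,|\nu|\leq\delta\}$. If $\phi$ is supported in $B_L$, then $\phi^{(n)}$ is supported in $B_{nL}$, so we may assume that $|x|\leq nL$.

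Fix $q$ and omit it from the notation. The vector $w=(x-n\alpha)/n$ ranges over a bounded set. By Lemma \ref{lem:Poly}(b), the supremum defining $R^{\#}(w)\geq0$ is attained at some $\nu\in\mathbb{R}^d$, that is,
\begin{equation}\label{eq:Dual}
w\cdot\nu=R^{\#}(w)+R(\nu).
\end{equation}
In particular $R(\nu)\leq|w||\nu|$. The quadratic growth of $R$ then gives a constant $D>0$, independent of $n$ and $x$, with $|\nu|\leq D$ and $R^{\#}(w)\leq D$. Put $\sigma=\min\{1,\delta/D,1/(KC_0)\}$. For $0\leq s\leq\sigma$ we have $|s\nu|\leq\delta$ and, by Lemma \ref{lem:Poly}(b), $KR(s\nu)\leq sR(\nu)$. In view of \eqref{eq:Complex} and \eqref{eq:Dual}, the holomorphic function $h(z)=\exp(-nG(z)-inw\cdot z)$ satisfies
\begin{equation}\label{eq:Shifted}
|h(\xi-is\nu)|\leq\exp\big(-\tfrac n2R(\xi)+nsR(\nu)-nsw\cdot\nu\big)=\exp\big(-\tfrac n2R(\xi)-nsR^{\#}(w)\big)
\end{equation}
for $|\xi|\leq\delta$ and $0\leq s\leq\sigma$.

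Let $J(s)=\int_{B_\delta}h(\xi-is\nu)\,d\xi$, so that $J(0)=(2\pi)^dI(n,x)$. Since $\partial_s[h(\xi-is\nu)]=-i\nu\cdot\nabla_\xi[h(\xi-is\nu)]$, the divergence theorem and \eqref{eq:Shifted} give
\begin{equation*}
|J'(s)|\leq|\nu|\int_{\partial B_\delta}e^{-nR/2}\leq Ce^{-cn},
\end{equation*}
where the integral is with respect to surface measure. By \eqref{eq:Shifted} and \eqref{eq:Volume}, it follows that
\begin{equation*}
|I(n,x)|\leq|J(\sigma)|+Ce^{-cn}\leq V(n/2)^{-\mu}e^{-n\sigma R^{\#}(w)}+Ce^{-cn}.
\end{equation*}
Inserting these bounds in Lemma \ref{lem:Local} gives the desired estimate up to an additional term $Ce^{-cn}$. Since $R^{\#}(w)\leq D$,
\begin{equation*}
e^{-cn}\leq Cn^{-\mu}e^{-cn/2}\leq Cn^{-\mu}\exp\left(-n\frac{c}{2D}R^{\#}(w)\right),
\end{equation*}
so this term is absorbed by decreasing $M$ and increasing $C$.
\end{proof}

\section{Stability}\label{sec:Stability}

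\begin{proof}[Proof of Theorem \ref{thm:Stability}]
We sum each term of Theorem \ref{thm:Gauss} over $x$, again omitting the index $q$. Take $E\in\Exp(P)$ and let $T_n$ be the transpose of $n^{-E}$. Then $\det T_n=n^{-\mu}$, and $\sup_n\|T_n\|<\infty$ by Lemma \ref{lem:Poly}(a). Restricting the supremum that defines $R^{\#}$ to the points $n^{-E}\eta$ with $\eta\in S$, we find
\begin{equation*}
nR^{\#}(y/n)\geq\sup_{\eta\in S}\{T_ny\cdot\eta-R(\eta)\}\geq|T_ny|-C
\end{equation*}
for $y\in\mathbb{R}^d$. On any unit cube, $|T_ny|$ varies by at most a constant. Therefore
\begin{equation*}
n^{-\mu}\sum_{x\in\mathbb{Z}^d}\exp\left(-nMR^{\#}\left(\frac{x-n\alpha}{n}\right)\right)\leq Cn^{-\mu}\int_{\mathbb{R}^d}e^{-M|T_ny|}\,dy=C\int_{\mathbb{R}^d}e^{-M|y|}\,dy,
\end{equation*}
which is finite and independent of $n$.
\end{proof}

\section{Example: An attractor that vanishes at the origin}\label{sec:Example}

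Write points of $\mathbb{R}^{20}$ as $\xi=(\eta,\zeta)\in\mathbb{R}\times\mathbb{R}^{19}$. For $\Re\beta>0$, the polynomial
\begin{equation*}
P(\eta,\zeta)=(\eta^2-|\zeta|^2)^2+\beta\eta^2|\zeta|^2
\end{equation*}
is homogeneous of degree four and its real part is positive away from $0$. We shall choose $\beta$ so that $H_P^t(0)=0$. The quartic integral of G. Boros and V. H. Moll (see \cite{AM}) states that, for $\beta>0$ and integers $m\geq0$,
\begin{equation*}
\int_0^\infty\frac{du}{((u^2-1)^2+\beta u^2)^{m+1}}=\frac{\pi}{2^{2m+1}\beta^{m+1/2}}\sum_{k=0}^m\binom{2m-2k}{m-k}\binom{m+k}{m}\beta^k.
\end{equation*}
It extends to $\Re\beta>0$ by analytic continuation. Put $r=|\zeta|$ and $\eta=ru$ in the integral defining $H_P^t(0)$, and use $\int_0^\infty r^{19}e^{-r^4g}\,dr=6g^{-5}$ for $\Re g>0$. This shows that $H_P^t(0)$ is a positive multiple of the quartic integral with $m=4$, and hence of $\beta^{-9/2}p(\beta)$, where
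\begin{equation*}
p(\beta)=7\beta^4+7\beta^3+9\beta^2+10\beta+7.
\end{equation*}
If $p$ had no root with positive real part, we could write $p(\beta)=7(\beta^2+a_1\beta+b_1)(\beta^2+a_2\beta+b_2)$ with $a_j,b_j\geq0$. Comparing coefficients would give $a_1+a_2=1$ and
\begin{equation*}
10/7=a_1b_2+a_2b_1\leq b_1+b_2+a_1a_2=9/7,
\end{equation*}
which is false. So $p$ has a root $\beta$ with $\Re\beta>0$, and for this $\beta$ we have $H_P^t(0)=0$ for all $t>0$.

This attractor arises from a finitely supported function. Let $\tilde P$ be obtained from $P$ by replacing each variable $v$ with $2\sin(v/2)$. It is a trigonometric polynomial because $P$ is even in each variable. Define $\phi$ by $\hat\phi=1-\epsilon\tilde P$. Since $\tilde P$ is bounded, Lemma \ref{lem:Poly}(b) gives $|\tilde P|^2\leq C\Re\tilde P$, and so $|\hat\phi|^2\leq1-\epsilon\Re\tilde P$ for small $\epsilon>0$. Thus $\Omega(\phi)=\{0\}$ and $\log\hat\phi(\xi)=-\epsilon P(\xi)+O(|\xi|^6)$, so $\phi$ is admissible with zero drift and $\mu_\phi=5$. Theorems \ref{thm:LLT} and \ref{thm:Sup} give
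\begin{equation*}
\phi^{(n)}(x)=o(n^{-5})\quad\mbox{for each fixed }x,\qquad\mbox{while}\qquad\|\phi^{(n)}\|_\infty\geq cn^{-5}.
\end{equation*}
The lower bound of Theorem \ref{thm:Sup} therefore cannot in general be obtained, as in \cite{RSC17}, from the values of $\phi^{(n)}$ within a bounded distance of $n\alpha_q$.

\end{document}
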